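\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}

\newcommand{\frontier}{\textsc{Frontier}}
\newcommand{\PF}{\mathrm{PF}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\slot}{\operatorname{slot}}

\begin{document}

\title{Proof-of-Stake Mining Games with Pay Forward and No Beacon}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When a longest-chain proof-of-stake protocol draws its randomness from its own chain, miners of any size can profit by deviating. We show that payments between consecutive blocks remove this barrier in the standard game with one leader per slot. Honest mining becomes an exact equilibrium in long-run payoffs for all stakes below $1/2$. This holds even against a miner who foresees every election and combines forking, withholding, biasing the randomness and stealing fees. No extra money changes hands under honest play. For rules that see only which slots the chain has skipped, we prove that the optimal threshold is $1/3$.
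\end{abstract}

\section{Introduction}

A proof-of-stake blockchain divides time into \emph{slots} and elects a \emph{leader} for each, with probability proportional to the coins he owns. In the longest-chain family of protocols, the leader is asked to extend the longest chain and publish his block at once. This strategy is known as \frontier{}. The basic incentive question is how large a miner can be before \frontier{} stops being his best response. For Bitcoin the answer is about $0.329$ of the hash power, if the deviating miner loses all ties~\cite{ES,KKKT,SSZ}.

For proof of stake the known answer is much worse. Without a trusted source of randomness, called a \emph{beacon}, leaders must be computed from the chain itself. Brown-Cohen, Narayanan, Psomas and Weinberg~\cite{BNPW} showed that this forces a choice between two problems. If the election uses old data, miners can foresee it and attempt only the forks that will succeed. If it uses recent data, each branch has its own election and miners can search among the branches. In the resulting game, as formulated by Ferreira and Weinberg~\cite{FW}, the threshold is $0$. Brown-Cohen et al.\ knew of no protocol that is secure in the usual sense and also free of incentive problems, even in an ideal network. They proposed that these deviations should be strictly discouraged, and not merely shown to gain little. We ask whether a reward rule can do this, and up to what stake.

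We phrase our fines using an idea of Koutsoupias, Lazos, Serafino and Ogunlana~\cite{KLSO} from proof of work. They let a block \emph{pay forward} an amount $w$ to the block that extends it. Such a payment cancels when the two blocks have the same owner. It therefore acts exactly where the blocks of a deviating miner meet those of everyone else, although the protocol cannot tell the two apart. The miner's gain becomes his usual gain plus $w$ times a second quantity. They show that \frontier{} maximizes the second quantity, and then take $w$ large.

We attach a fine to each slot that the chain skips. A skipped slot has three possible explanations: its leader stayed silent, the block before it was withheld, or the block after it ignored it. Fining only the absent leader would reward the last two attacks, because he is their victim. Instead we charge the block after the gap, and make the other suspects pay forward their part of the charge. The deviating miner then bears a fixed fraction of every charge, and the remaining task is to bound what skipped slots can buy him.

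\subsection{Our Results}

We study a miner with stake $p$, called Miner 1, who faces miners playing \frontier{}. We give two pay-forward rules. The rule $\PF_3$ needs no new data in the blocks and works for $p<1/3$. The rule $\PF_2$ asks each block to state when its parent became the tip, and works for $p<1/2$. Neither changes the election or the longest-chain rule, and neither looks at orphaned blocks. Both leave block rewards and fees with whoever collects them, so they also cover bounded income that the protocol cannot observe.

When the leaders are fixed in advance, a constant $w$ makes \frontier{} optimal for every schedule and every horizon. Each skipped slot is a strict loss (Theorem~\ref{thm:pred}). Without fees, the threshold $1/3$ can be reached with no fines at all, by paying each block either $0$ or $1$ (Theorem~\ref{thm:nodeposit}). Above $1/3$ we give an attack on all rules that see only the skipped slots, under either of two mild conditions on the payments (Theorem~\ref{thm:third}).

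Our main result, Theorem~\ref{thm:main}, allows the leaders to depend on the chain. If the amount grows to infinity with the number of skipped slots, however slowly, then \frontier{} is an exact equilibrium for every fair election. In the game without a beacon, this raises the threshold from $0$ to $1/2$. For that game we also determine what a constant amount achieves: the best gain per slot is $e^{-\Theta(w)}$ (Theorems~\ref{thm:exp} and~\ref{thm:lower}). So unbounded fines are necessary for exactness, while $w=O(\log(n/\delta))$ limits the total expected gain over $n$ slots to $\delta$ block rewards.

As in~\cite{FW}, the network has no delay and honest leaders never miss their slots. We do not treat private lotteries in which a slot may have no leader. Our equilibria are Nash equilibria, and we do not claim that they are subgame perfect.

\subsection{Related Work}

Selfish mining is due to Eyal and Sirer~\cite{ES}. Its threshold was studied by Sapirshtein et al.~\cite{SSZ} and Kiayias et al.~\cite{KKKT}, and Carlsten et al.~\cite{CKWN} showed that fees make it worse. Mueller-Frank, Pan and Tamuz~\cite{MPT} recently gave an exact equilibrium for proof of work below $1/2$, by changing when miners switch branches. Their miners can neither foresee nor bias the lottery. For proof of stake with a perfect beacon and standard rewards, Ferreira and Weinberg~\cite{FW} place the threshold between $0.308$ and $0.325$.

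Several reward rules address forks when the lottery cannot be biased. FruitChains~\cite{PS}, Snow White~\cite{DPS} and Ouroboros~\cite{KRDO} give approximate equilibria. Bahack~\cite{Bahack} proposed punishing both sides of a fork. Symmetric penalties are also used by Sliwinski and Wattenhofer~\cite{SW}, and by Abraham et al.~\cite{ADEH}, whose Colordag protocol is a best response with probability $1-\varepsilon$ for a miner below $1/2$ who knows the schedule. Unlike ours, their analysis allows network delays. In a reply to~\cite{BNPW}, Buterin~\cite{Buterin} observed that penalizing an orphan together with its rival makes predictable selfish mining unprofitable. He also stated the principle, which we use, that every suspect should pay when the culprit is unknown. Fork penalties require the orphans to be reported, and they do not reach a miner who biases the election by skipping his own slot.

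Biasing the election was studied by Ferreira et al.~\cite{FHWY} for cryptographic self-selection, and by Alpturer and Weinberg~\cite{AW} for Ethereum's RANDAO. Nagy et al.~\cite{NTSL} showed that forks strengthen the attack on RANDAO. Closest to our work, Alpturer, Hope and Weinberg~\cite{AHW} compute fines for missed slots that make honesty $\varepsilon$-optimal. Their rewards are more general than ours, but their attacker only proposes or misses blocks and does not fork. We know of no earlier exact equilibrium against both forking and bias, nor of a tight threshold for rules that see only the skipped slots.

\section{Model and Notation}

To check an equilibrium it suffices to consider one deviating miner, Miner 1, and to merge the others into an honest Miner 2. The game is specified by:
\begin{enumerate}
\item the stake $0<p<1/2$ of Miner 1, which stays fixed;
\item the number $n$ of slots;
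\item an arbitrary fixed sequence of fees $f_t\ge 0$, where $f_t$ arrives in slot $t$. The block reward is $1$. We write $v_t=1+f_t$ and assume $v_t\le V$ for a constant $V$;
\item an election, defined next.
\end{enumerate}

A \emph{chain} starts at the genesis block, which has slot $0$ and is counted as a block of Miner 2. Slots increase along a chain. The \emph{height} of a block is its distance from the genesis block.

\begin{definition}[Election]
An election randomly assigns a leader to every finite increasing sequence of slots $t_1<\dots<t_k$. Only that leader can create the last block of a chain with these slots. The election is \emph{fair} if, for each fixed sequence, its $k$ prefixes are led by Miner 1 independently, each with probability $p$.
\end{definition}

The \emph{leader of $(u,t)$} is the miner entitled to extend block $u$ in slot $t$. We distinguish two cases.
\begin{description}
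\item[Predictable leaders] The election is fair and the leader of $(u,t)$ depends only on $t$.
\item[Chain-dependent leaders] The election is any fair one. An example is an idealized RANDAO, which samples the leaders of each epoch from a seed determined by the earlier chain. Another is the \emph{fresh election}, in which all sequences have independent leaders. This is the game without external randomness described in~\cite{FW}.
\end{description}
Except in Section~\ref{sec:size}, Miner 1 knows the outcome of the entire election from the start.

Miner 2 maintains a \emph{tip}, which is the end of a longest published chain. Miner 1 may decide all ties, subject to one consistency condition: a block that has stopped being the tip never becomes the tip again. Preferring the first block seen satisfies this condition, and so does any fixed order on blocks.

Slot $t$ has two steps. First, if $u$ is the tip and Miner 2 leads $(u,t)$, he publishes a block on $u$, and it becomes the tip. Then Miner 1 may create and publish any blocks he is entitled to with slots at most $t$, on any number of branches, and the tip is updated. A block may collect any fees that have arrived by its publication and were not collected by its ancestors.

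\begin{definition}[\frontier]
A miner plays \frontier{} if he extends the tip in every slot in which he is entitled to, collects all available fees, publishes at once, and creates no other blocks.
\end{definition}

Payments are read from the chain $C$ that ends at the tip after slot $n$. Let $G\subseteq\{1,\dots,n\}$ be the set of slots that $C$ skips, and let $g=|G|$. For $t\notin G$, let $X_t$ be $1$ if the block of $C$ in slot $t$ belongs to Miner 1, and $0$ otherwise.

\begin{definition}[Gain]
Let $R_1$ be the net income of Miner 1 on $C$, and $R$ the net income of all miners. His gain is $\Gamma=R_1-pR$. Let $\Gamma^\star_n$ be the supremum of $\E[\Gamma]$ over his strategies, and let $\Gamma^\star=\limsup_{n}\Gamma^\star_n/n$.
\end{definition}

This is the linear form of the usual relative revenue: when $R>0$, we have $\Gamma>0$ exactly if $R_1/R>p$. It remains meaningful when fines exceed rewards. If Miner 1 plays \frontier{}, no slot is skipped and $\Gamma=\sum_t v_t(X_t-p)$, which has mean zero. We therefore say that \frontier{} is a \emph{best response} if $\Gamma^\star=0$. It is an equilibrium if this holds for the stake of every miner.

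For a skipped slot $t$, call the last block $u$ of $C$ before $t$ its \emph{predecessor}, the first block after $t$ its \emph{successor}, and the leader of $(u,t)$ its \emph{absentee}.

\begin{definition}[Pay-forward rules]
Fix amounts $w_1,w_2,\ldots\ge0$. On top of block rewards and fees, the $j$-th skipped slot $t$ of $C$ causes the following payments.
\begin{itemize}
\item Under $\PF_3$, the predecessor and the absentee each pay forward $w_j$ to the successor, who burns $3w_j$.
\item Under $\PF_2$, every block states a slot $\tau$. A miner playing \frontier{} states the first slot at whose start the parent of his block was the tip. If the successor states $\tau>t$, the predecessor pays forward $w_j$, and otherwise the absentee does. The successor burns $2w_j$.
\end{itemize}
If $t$ has no successor, then under both rules the predecessor and the absentee each burn $w_j$.
\end{definition}

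We assume that these amounts can be collected from the miners' deposits. The statement $\tau$ is not verified, and Miner 1 may lie. Under $\PF_m$, where $m\in\{2,3\}$, we write $\kappa=1-mp$.

\begin{lemma}\label{lem:share}
Under $\PF_m$, for every strategy, the $j$-th skipped slot costs Miner 1 at least $w_j$, and costs all miners together at most $mw_j$.
\end{lemma}
\begin{proof}
The second statement is immediate. Each paying role, including the successor, has net cost $w_j$, so it suffices to show that Miner 1 fills one of them. Let $t$ be the slot and $u$ its predecessor. If the successor belongs to Miner 1, we are done.

Otherwise $u$ was the tip when Miner 2 created the successor, or it is the final tip. Let $\tau$ be the first slot at whose start $u$ was the tip, counting the end of the game as slot $n+1$. By consistency, $u$ remained the tip from then until the successor was created or the game ended.

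If $t\ge\tau$, the absentee is Miner 1, since Miner 2 would have extended $u$ in slot $t$. If $t<\tau$, then $\tau>\slot(u)+1$. A block of Miner 2 becomes the tip as soon as it is created, so it is either the tip at the start of the next slot or never again. Hence $u$ belongs to Miner 1. In both cases the role we identified pays under both rules.
\end{proof}

As in~\cite{KLSO}, we can now split the gain into an ordinary part and a pay-forward part that \frontier{} maximizes. Let
\[
B=\sum_{t\notin G}v_t(X_t-p).
\]

\begin{lemma}\label{lem:gain}
Under $\PF_m$, every outcome satisfies
\begin{equation}\label{eq:gain}
\Gamma\le B+(1-p)\sum_{t\in G}f_t-\kappa\sum_{j=1}^{g}w_j .
\end{equation}
\end{lemma}
\begin{proof}
Block rewards contribute $\sum_{t\notin G}(X_t-p)$. Let $F_i$ be the fees collected by Miner $i$, and let $F=\sum_t f_t$. A block of Miner 2 in slot $t$ collects at least $f_t$, because its ancestors were published before that slot. The contribution of the fees is therefore
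\[
(1-p)F_1-pF_2\le(1-p)F-F_2\le\sum_{t\notin G}f_t(X_t-p)+(1-p)\sum_{t\in G}f_t .
\]
By Lemma~\ref{lem:share}, the $j$-th skipped slot contributes at most $-w_j+pmw_j=-\kappa w_j$.
\end{proof}

Finally, let $u_0,\dots,u_h$ be the blocks of Miner 2 on $C$, with slots $0=t_0<\dots<t_h$, and set $t_{h+1}=n+1$. \emph{Segment $i$} consists of the slots strictly between $t_i$ and $t_{i+1}$. It contains $a_i$ blocks of $C$, all belonging to Miner 1, and $g_i$ skipped slots.

\section{Predictable Leaders}

In this section the schedule does not react to play, so we can compare a deviation with \frontier{} on the same schedule. We extend $X_t$ to all slots, as the indicator that Miner 1 leads slot $t$. The gain of \frontier{} is $\Gamma^{F}=\sum_{t=1}^n v_t(X_t-p)$.

\begin{theorem}\label{thm:pred}
Let $p<1/m$, and use $\PF_m$ with a constant amount $w>V/\kappa$. For every horizon, schedule and strategy,
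\[
\Gamma\le\Gamma^F-(\kappa w-V)\,g .
\]
Thus \frontier{} is a best response, and every outcome with a skipped slot is strictly worse.
\end{theorem}
\begin{proof}
We have $B\le\Gamma^F+p\sum_{t\in G}v_t$ and $pv_t+(1-p)f_t\le V$. Substitute both into~\eqref{eq:gain}.
\end{proof}

\subsection{A rule without deposits}

For the rest of this section there are no fees. A block can then pay its part of a charge by giving up its reward. Whatever it cannot pay is passed along the chain as a debt.

\begin{definition}[Debt rule]
Scan the slots from $1$ to $n$ with a counter that starts at $0$. A skipped slot increases the counter by one. A block reached while the counter is positive is \emph{marked} and decreases it by one. Repeat the scan from $n$ to $1$ with a new counter. A block that is marked in neither scan is paid $1$. Nothing else is paid.
\end{definition}

The paid blocks resemble the Catalan slots used in consistency proofs~\cite{KQR}, with present and skipped slots in place of honest and adversarial ones.

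\begin{theorem}\label{thm:nodeposit}
Under the debt rule, $\Gamma\le\Gamma^F-(1-3p)g$ for every horizon, schedule and strategy. Thus \frontier{} is a best response for $p\le1/3$.
\end{theorem}
\begin{proof}
Each scan marks at most $g$ blocks, so at most $3g$ slots are unpaid. It suffices to show that at least $g$ of the unpaid slots are led by Miner 1. His own skipped slots are unpaid. We show that if segment $i$ has $o_i$ skipped slots led by Miner 2, then at least $o_i$ of its $a_i$ blocks are marked.

Miner 2 creates a block in each of his slots, and their heights strictly increase. The $o_i$ blocks he created in segment $i$ are therefore higher than $u_i$ and lower than $u_{i+1}$. In the last segment they are no higher than the final tip. Hence $o_i\le a_i$, which proves the claim if all $a_i$ blocks are marked.

Otherwise, let $y$ be an unmarked block of the segment. The forward counter is zero on reaching $y$. So the part of the segment before $y$ has at least as many marked blocks as skipped slots. The backward scan gives the same for the part after $y$. In total at least $g_i\ge o_i$ blocks are marked.
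\end{proof}

\subsection{One third is optimal for blind rules}

Call a rule \emph{blind} if the net payment to the leader of slot $t$ is a number $r_t(G)$ that depends only on $t$, $n$ and $G$. Such a rule may use the whole pattern of skipped slots, but no identities and no statements. The standard reward, $\PF_3$ and the debt rule are blind.

\begin{theorem}\label{thm:third}
Let $1/3<p<1/2$. The following hold for every blind rule, even if Miner 1 loses all ties.
\begin{enumerate}
\item[(a)] Suppose that $r_t(G)\le0$ for $t\in G$, and that there is a constant $D$ such that $r_t(G)=1$ whenever no slot within distance $D$ of $t$ is skipped. Then $\Gamma^\star>0$.
\item[(b)] Suppose that $r_t(G)=0$ for $t\in G$ and $0\le r_t(G)\le1$ otherwise. Then some strategy obtains $\E[R_1]\ge(p+\delta)(\E[R]-4)$, where $\delta>0$ depends only on $p$.
\end{enumerate}
\end{theorem}

Part (a) allows arbitrary fines near a gap, and includes $\PF_3$ with any amounts. Part (b) allows a gap to affect rewards at any distance, and includes the debt rule.

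\begin{proof}
Miner 1 has three ways to make the chain skip slot $t$ and no other slot.
\begin{center}
\begin{tabular}{cl}
$X_{t-2}\cdots X_{t+2}$ & Action\\ \hline
$11000$ & Withhold the blocks of slots $t-2$ and $t-1$ until the end of slot $t$.\\
$00100$ & Stay silent in slot $t$.\\
$00011$ & Build slots $t+1$ and $t+2$ on the block of slot $t-1$.
\end{tabular}
\end{center}
Both forks win by two blocks against one. A blind rule cannot tell the three cases apart, and we mix them so that it cannot locate the blocks of Miner 1.

Fix $x\in[p,1/2]$, and let $\varepsilon=3^{-9}$ and $b=\varepsilon/(1-\varepsilon)<2^{-11}$. Consider a slot $t$, called a \emph{site}, and a \emph{window} of at most nine slots that contains $t-2,\dots,t+2$. Define a distribution $\nu$ on the schedules of the window. The five central slots are $11000$ or $00011$ with probability $x$ each, and $00100$ otherwise. Each remaining slot is independently $1$ with probability $x$.

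Every schedule $y$ of the window has true probability $\mu(y)\ge\varepsilon$. On seeing $y$, Miner 1 attacks the site with probability $\varepsilon\nu(y)/\mu(y)$. Otherwise he plays \frontier{}. An attack thus occurs with probability $\varepsilon$, and given an attack the schedule has law $\nu$. The conditional probability that Miner 1 leads a slot of the window is as follows.
\begin{center}
\begin{tabular}{l|cc}
 & The site & Any other slot\\ \hline
Attack & $1-2x$ & $x$\\
No attack & $p+b(p+2x-1)$ & $p-b(x-p)$
\end{tabular}
\end{center}
He does this independently in disjoint windows and plays \frontier{} elsewhere. Then $G$ is the set of attacked sites.

For (a), take $x=p$ and windows of five slots. The sites are the multiples of $D+5$ in $[3,n-2]$. We have
\[
\E[\Gamma]=\sum_t\E\big[r_t(G)\,(\Pr[X_t=1\mid G]-p)\big].
\]
Slots that are not sites contribute zero. At an attacked site, both factors are nonpositive. A site that is not attacked is paid $1$. So each site contributes at least $(1-\varepsilon)b(3p-1)$, and $\Gamma^\star\ge\varepsilon(3p-1)/(D+5)>0$.

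For (b) we also hide the sites. Choose their set $Z$ uniformly among the subsets of $\{3,\dots,n-2\}$ with pairwise distances at least $5$, independently of the schedule. Each slot within distance $4$ of a site joins the window of its nearest site, with ties going to the earlier one. Take $x=p+\eta$, where $\eta=\min\{b(3p-1),\,1/2-p\}$.

Fix a possible $G$ and a slot $s\notin G$ with $3\le s\le n-2$. Call $Z$ \emph{favourable} if $s$ is a site or lies in the window of a site in $G$. By the table, $\Pr[X_s=1\mid Z,G]$ is at least $p+\eta$ for favourable $Z$, and at least $p-b\eta$ for every $Z$.

\begin{claim}
Given $G$, the set $Z$ is favourable with probability at least $2^{-10}$.
\end{claim}
Given $G$, each admissible $Z\supseteq G$ has probability proportional to $(1-\varepsilon)^{|Z|}$. Modify $Z$ by deleting the sites of $Z\setminus G$ within distance $4$ of $s$. Then add $s$ if no element of $G$ is within distance $4$ of it. The new set is admissible, contains $G$ and is favourable. It has at most one more element, so it is at least half as likely. Only nine slots are affected, so each set has at most $2^9$ preimages. This proves the claim.

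It follows that $\Pr[X_s=1\mid G]\ge p+2^{-10}\eta-b\eta\ge p+\delta$, with $\delta=2^{-11}\eta$. Multiply by $r_s(G)$, sum over $s$ and take expectations. The four excluded slots are paid at most $4$ in total.
\end{proof}

In particular, the extra statement in $\PF_2$ is what allows it to pass $1/3$.

\section{Chain-Dependent Leaders}

When the election depends on the chain, skipping one slot can change every later leader. A deviation can no longer be compared with \frontier{} slot by slot. Lemma~\ref{lem:gain} still applies, however, so we need only bound $B$ in terms of $g$. A miner who skips few slots has few chains to choose from, and with high probability none of them favours him much. First-moment arguments over all branches also appear in security analyses of proof of stake~\cite{BDK}.

We use Hoeffding's inequality~\cite{Hoeffding}: a sum of at most $n$ independent mean-zero variables, each ranging over an interval of length at most $V$, exceeds $z>0$ with probability at most $\exp(-2z^2/(nV^2))$.

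\begin{theorem}\label{thm:main}
Use $\PF_m$ with any amounts $w_j\to\infty$. For every fair election, every $V$ and every $p<1/m$, \frontier{} is a best response. Moreover, almost surely $\limsup_n\Gamma/n\le0$ for all strategies simultaneously, and skipping a fixed positive fraction of the slots gives $\Gamma/n\to-\infty$.
\end{theorem}

For example, $\PF_2$ with $w_j=\ln(j+1)$ makes \frontier{} an equilibrium whenever every stake is below $1/2$. The designer needs to know neither the stakes nor the fees.

\begin{proof}
A set $G$ determines the slots of a chain. Together with the election it determines the leaders of that chain, and hence a value $B(G)$, whether or not the chain is ever built. For fixed $G$, fairness and Hoeffding's inequality give
\[
\Pr\left[B(G)>V\sqrt{\tfrac n2\Big(\ln\tbinom{n}{|G|}+3\ln n\Big)}\,\right]\le\binom{n}{|G|}^{-1}n^{-3}.
\]
Let $\mathcal H$ be the binary entropy function with natural logarithms, so that $\ln\binom ng\le n\mathcal H(g/n)$. Summing over $G$, we find that with probability at least $1-(n+1)/n^3$,
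\begin{equation}\label{eq:all}
\frac{B(G)}{n}\le V\sqrt{\mathcal H(|G|/n)+\frac{3\ln n}{n}}\qquad\text{for every }G .
\end{equation}
This event does not involve the strategy. By the Borel--Cantelli lemma, it almost surely holds for all large $n$.

Fix $0<\eta<1/2$. If $g\le\eta n$, then \eqref{eq:gain} and \eqref{eq:all} give
\[
\Gamma/n\le V\sqrt{\mathcal H(\eta)}+V\eta+o(1).
\]
The first two terms of \eqref{eq:gain} always add up to at most $Vn$. So if $g>\eta n$, then
\[
\Gamma/n\le V-\frac{\kappa}{n}\sum_{j\le\eta n}w_j\longrightarrow-\infty .
\]
Letting $\eta\to0$ proves the almost sure statement. Since always $\Gamma\le Vn$, the failure of \eqref{eq:all} adds only $o(1)$ to $\E[\Gamma]$. Hence $\Gamma^\star=0$.
\end{proof}

The conclusion also holds for relative revenue. Under \eqref{eq:all}, outcomes with $\Gamma\ge0$ have $g=o(n)$, and then $\sum_{j\le g}w_j=o(n)$ by \eqref{eq:gain}. So they have $R\ge n-o(n)$. Thus, almost surely, $R_1/R\le p+o(1)$ whenever $R>0$.

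\subsection{How much must be paid forward}\label{sec:size}

Theorem~\ref{thm:main} is a statement about the limit. We now find the amount needed for a given horizon in the fresh election. Here we give Miner 1 only the information he would have in a protocol, where the seed of a block depends on its creator's signature. He knows the leader of a sequence of slots once every earlier block of that sequence led by Miner 2 has been published. He can thus look arbitrarily far ahead through his own blocks, on all branches, but not through a block that Miner 2 has yet to create.

The main difficulty is that Miner 1 can induce Miner 2 to create a block, inspect the future that it reveals, and then decide whether to orphan it. The blocks of $C$ are therefore a biased sample. We instead sum over blocks selected at the time of their creation, and charge the difference to skipped slots and rare events.

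\begin{theorem}\label{thm:exp}
Let $p<1/m$ and $\rho=2\sqrt{p(1-p)}<1$, and let $D\ge20$ be an integer. In the fresh election, $\PF_m$ with a constant amount $w\ge11DV/\kappa$ gives
\[
\Gamma^\star_n\le V(n+1)\left(15D\,(4/5)^D+2\rho^D\right).
\]
\end{theorem}
\begin{proof}
Let $U$ be the set of all blocks of Miner 2, including the genesis block and his orphans. It has at most one block in each slot. The \emph{straight extension} of $u\in U$ is the sequence that continues the chain of $u$ without skipping any slot. We define three quantities from the leaders of the sequences that properly extend the chain of $u$.
\begin{itemize}
\item $Y_u$ is a sum along the straight extension, up to and including the first block led by Miner 2, or up to slot $n$ if that comes first. Slot $t$ adds $(1-p)v_t$ if Miner 1 leads it, and $-pv_t$ otherwise. Note that $Y_u\ge-V$.
\item $K_u$ is the largest $k$ such that, for some $j$ with $k>D(j+1)$, Miner 1 alone can extend $u$ by $k$ blocks while skipping $j$ slots. It is $0$ if there is no such $k$.
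\item $H_u$ is the number of $s\ge1$ such that Miner 1 leads blocks $1,\dots,s-1$ of the straight extension and at least half of blocks $s,\dots,s+D-1$.
\end{itemize}

Given a chain and a slot $t$, let $z$ be the last block of Miner 2 on that chain with slot at most $\max\{t-D,0\}$. Call $t$ \emph{clean} on the chain if the chain skips no slot in $(\slot(z),t]$. Call $u\in U$ clean if its slot is clean on its own chain. Set
\[
Y=\sum_{u\in U\text{ clean}}Y_u,\qquad K=\sum_{u\in U}K_u,\qquad H=\sum_{u\in U}H_u .
\]

\begin{claim}\label{cl:means}
$\E[Y]=0$, \ $\E[K]\le(n+1)\,5D(4/5)^D$ \ and \ $\E[H]\le(n+1)\,2\rho^D$.
\end{claim}
Fix a sequence of slots. Consider the event that Miner 2 creates a block $u$ with this sequence, and the event that he does so and $u$ is clean. Until $u$ is created, no leader of a proper extension is visible. So both events are independent of those leaders. Summing over sequences, it suffices to bound the three expectations for a fixed sequence.

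The variable $Y_u$ is a sum of independent mean-zero terms up to a bounded stopping time, so its mean is zero.

For $K_u$, there are $\binom{k+\ell}{k}\le(3/2)^k3^\ell$ extensions with $k$ blocks and at most $\ell$ skipped slots. Miner 1 leads the whole of a given one with probability $p^k\le2^{-k}$. Take $\ell=\lfloor k/D\rfloor$ and note that $\frac34\cdot3^{1/20}<\frac45$. This gives
\[
\E[K_u]\le\sum_{k>D}k(4/5)^k=(4D+20)(4/5)^D\le5D(4/5)^D .
\]

For $H_u$, Miner 1 leads at least half of $D$ given blocks with probability at most $2^D(p(1-p))^{D/2}=\rho^D$. Hence $\E[H_u]\le\sum_{s\ge1}p^{s-1}\rho^D\le2\rho^D$. This proves the claim.

The rest of the argument holds for every outcome. By the definition of $K_{u_i}$,
\begin{equation}\label{eq:run}
a_i\le D(g_i+1)\quad\text{or}\quad a_i\le K_{u_i}.
\end{equation}
Let $W$ be the union of the integer intervals $[t_i,\,t_{i+1}+2D]$ over all segments with $g_i\ge1$.

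\begin{claim}\label{cl:W}
$|W|\le5Dg+K$. If $t$ is not clean on $C$, then $[t,t+D]\subseteq W$.
\end{claim}
The interval of segment $i$ has $a_i+g_i+2D+2$ slots. By \eqref{eq:run} and $g_i\ge1$, this is at most $5Dg_i+K_{u_i}$. Now suppose that $t$ is not clean, and let $z$ be as in the definition. Some segment $i$ has a skipped slot in $(\slot(z),t]$. Then $t_i<t$, and $t_{i+1}>t-D$ by the choice of $z$. So the interval of this segment contains $[t,t+D]$.

\begin{claim}\label{cl:orphans}
At most $H$ clean blocks of $U$ lie off $C$ and have their slot outside $W$.
\end{claim}
Let $u$ be such a block, with slot $t$. Then $t$ is clean on the chain of $u$, and by Claim~\ref{cl:W} also on $C$. The two chains have different slot sequences up to $t$. Otherwise Miner 2 would lead the block of $C$ in slot $t$, and that block would be $u$.

If $t\le D$, neither chain skips a slot up to $t$, which we have just excluded. So $t>D$, and both chains have a block in each of the slots $t-D+1,\dots,t$. They share none of these blocks, since a shared block would make their slot sequences agree up to $t$. Miner 2 has at most one block per slot, so Miner 1 owns at least $D$ of these $2D$ blocks. On one of the two chains he therefore owns at least half of the $D$ blocks.

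Let $z$ be the last block of Miner 2 on that chain with slot at most $t-D$. Since $t$ is clean, the chain follows the straight extension of $z$ up to $t$. The value $s=t-D+1-\slot(z)$ is thus counted in $H_z$. The pair $(z,s)$ determines $t$ and hence $u$, which proves the claim.

\begin{claim}\label{cl:B}
$B\le Y+V(2|W|+K+H)$.
\end{claim}
Write $B=\sum_iB_i$, where $B_i$ accounts for the blocks of segment $i$ and for $u_{i+1}$ if it exists. Call segment $i$ \emph{regular} if $u_i$ is clean and $g_i=0$. For a regular segment, $B_i=Y_{u_i}$.

For the other segments we use $B_i\le Va_i$. If $g_i\ge1$, the segment lies in $W$. If $g_i=0$ and $a_i\le D$, then $u_i$ is not clean, and the segment lies in $W$ by Claim~\ref{cl:W}. If $g_i=0$ and $a_i>D$, then $a_i\le K_{u_i}$ by \eqref{eq:run}. Together these segments contribute at most $V(|W|+K)$.

A clean block of $U$ that does not start a regular segment is either off $C$, or starts a segment with $g_i\ge1$ and so has its slot in $W$. By Claim~\ref{cl:orphans} there are at most $|W|+H$ such blocks. Each has $Y_u\ge-V$. The regular segments therefore contribute at most $Y+V(|W|+H)$, which proves the claim.

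Combining \eqref{eq:gain} with Claims~\ref{cl:W} and~\ref{cl:B} gives
\[
\Gamma\le Y+V(3K+H)+(10DV+V-\kappa w)\,g .
\]
The last term is nonpositive. Taking expectations and applying Claim~\ref{cl:means} completes the proof.
\end{proof}

For fixed $p$ and $V$, an amount $w=O(\log(n/\delta))$ thus gives $\Gamma^\star_n\le\delta$. The exponential decay cannot be improved by distributing the fines differently.

\begin{theorem}\label{thm:lower}
Consider the fresh election without fees. Suppose that a rule pays $1$ per block and otherwise only imposes fines, whose total is at most $Q$ times the number of skipped slots. Then $\Gamma^\star\ge p^{L+1}/(L+1)>0$, where $L=\lceil2Q\rceil+3$.
\end{theorem}
\begin{proof}
Divide the slots into periods of length $L+1$. Suppose that a period starts at slot $t$ with tip $u$. Let $A$ be the event that Miner 1 leads $(u,t)$ and also leads all $L$ blocks of the extension of $u$ with slots $t+1,\dots,t+L$. He can check this, because it involves only his own blocks. If $A$ occurs, he skips slot $t$ and publishes that extension. Otherwise he plays \frontier{}, as he also does in a final incomplete period.

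The tip $u$ depends only on sequences that end before slot $t$, so $\Pr[A]=p^{L+1}$. The gain of \frontier{} in the period has mean zero, and its mean given $A$ is $1-p$. On $A$, the deviation replaces this by $(1-p)L$ and skips one slot. The fines reduce $\Gamma$ by at most $Q$ per skipped slot. The expected gain per period is therefore at least
\[
p^{L+1}\big((1-p)(L-1)-Q\big)\ge p^{L+1}. \qedhere
\]
\end{proof}

Taking $Q=mw$, the two theorems show that without fees $\Gamma^\star=e^{-\Theta(w)}$ as $w\to\infty$. In particular, the amounts in Theorem~\ref{thm:main} cannot be kept bounded. It remains open what can be achieved when the election is both chain-dependent and private, so that a withheld block looks like a slot without a leader.

\end{document}
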